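\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A tower of full circles]{A tower of full circles and a new lower bound for four-term
progression-free sets in the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r_4(N)$ be the largest size of a subset of $\{1,\dots,N\}$ without four-term arithmetic progressions.
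Since Behrend's work of 1946, the best lower bounds for $r_4(N)$ have been those for three-term progressions.
We give a construction that uses the fourth term, and we prove
$r_4(N)\gg N(\log N)^{-1}\,2^{-C\sqrt{\log_2N}}$ with $C<2.0154$. The previous constant was about $2.6069$. The
construction resembles the tower of Elsholtz and Roth, in which coordinates are added one at a time
and the exclusion of wrapped progressions is passed from floor to floor. In our tower each new coordinate fills
the whole circle, and wrapped progressions are detected by the third difference of an integral quadratic form.
We also show that the building blocks used for three terms always give a smaller constant for four terms, we
deduce a lower bound for van der Waerden numbers with many colours, and we bound what the method can give.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

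For $k\ge3$ let $r_k(N)$ denote the largest size of a subset of $\{1,\dots,N\}$ that contains no $k$ distinct
numbers in arithmetic progression. Our subject is the lower bound for $r_4(N)$ as $N\to\infty$.

Szemer\'edi~\cite{Szemeredi} proved that $r_4(N)=o(N)$. Gowers~\cite{Gowers} obtained a quantitative bound by
quadratic Fourier analysis, and Green and Tao~\cite{GreenTao} showed that $r_4(N)\ll N(\log N)^{-c}$ for some
$c>0$. A recent preprint~\cite{OpenAI} announces quasipolynomial bounds for progressions of every fixed length.

In the other direction, Behrend~\cite{Behrend} proved
\begin{equation}\label{eq:behrend}
  r_3(N)\;\ge\;N\cdot2^{-(C+o(1))\sqrt{\log_2N}}
\end{equation}
with $C=2\sqrt2\approx2.8284$. Elkin~\cite{Elkin} and Green and Wolf~\cite{GreenWolf} refined the error term.
The constant was lowered to about $2.6665$ by Elsholtz, Hunter, Proske and Sauermann~\cite{EHPS}, who built on
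the reducible sets of~\cite{EPS}, and then to about $2.6069$ by Elsholtz and Roth~\cite{ER}. For longer
progressions Rankin~\cite{Rankin} replaced the square root in~\eqref{eq:behrend} by a root of order
$\lceil\log_2k\rceil$; see O'Bryant~\cite{OBryant} for a sharper form. This is a gain for every $k\ge5$, but for
$k=4$ it returns Behrend's bound, with the same constant. The digit sets of Elsholtz, Klahn and
Lipnik~\cite{EKL} in $(\Z/m\Z)^n$ show the same pattern: they contain about two thirds of the residues for
$k=5$, but about one half for $k=4$, as for $k=3$.

So the case $k=4$ has had no construction of its own. As far as we know, every record for $r_4(N)$ has come
from the trivial inequality $r_4(N)\ge r_3(N)$, and it has been open whether the fourth term can be used to
lower the constant in the exponent. We show that it can. The gain is more than twice the total gain
in~\eqref{eq:behrend} since 1946. We do not change the square root in the exponent. Nor do we answer the question,
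which goes back to Erd\H os~\cite{Erdos}, whether $r_3(N)/r_4(N)\to0$, since this would also need an upper
bound for $r_3(N)$ far beyond the known ones.

\subsection*{A tower without gaps}
In the form given to it in~\cite{GreenWolf}, Behrend's construction maps the integers to a torus of dimension
$n$, where they are spaced about $1/q$ apart in each direction, so that $N\approx q^n$. It then pays twice. Every
coordinate is confined to half of the circle, so that no progression wraps around; this costs a factor $2^{-n}$.
Then the points are confined to a thin spherical shell, which costs a factor of about $q^{-2}$.

The key idea of~\cite{ER} is to lower the first cost by induction on the dimension. A new coordinate is allowed
to range over three quarters of the circle. Progressions can then wrap around in it, but the harmful ones are
excluded by a property that the new floor inherits from the floor below and passes on to the next
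\cite[Definition~3.1 and Theorem~3.5]{ER}.

Our construction for four terms has a similar shape, with a different inherited property. Along a progression that does not
wrap, a quadratic function has third difference zero. For the shell to be progression-free only the second
difference is needed, so the third difference is available for another purpose. We build the quadratic function
one coordinate at a time, in such a way that its third difference is bounded away from zero on all wrapped
progressions. A thin shell then contains no wrapped progression at all. The coordinates of the tower range over
the whole circle and cause no loss of density. Each of them uses up one of the roughly $2\log_3q$ ternary digits
that the shell prescribes in any case.

For this we have to control the third difference of the quadratic part on wrapped progressions. We choose an
integral form whose discriminant group is cyclic, so that this third difference is always an integer. The
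remaining coordinates are taken from a \emph{free set}, which excludes wrapped progressions in the usual way, at
a cost in density.

The discriminant group of an integral form is classical~\cite{ConwaySloane}, and the vanishing of the third
difference of a quadratic phase is the basic example behind~\cite{Gowers}. For corner-free sets, Linial and
Shraibman~\cite{LinialShraibman} and Green~\cite{Green} also use digits from the whole range, but they pay in
density for the control of the carries. We have not seen the shell itself used to detect them.

\subsection*{Results}
Throughout the paper $h=\log_23$, and
\begin{equation}\label{eq:Ckappa}
  C(\kappa)=\sqrt{8\kappa-6\kappa^2/h}\qquad\text{for }0<\kappa\le\tfrac23h .
\end{equation}
This function is increasing.

\begin{theorem}[Four-term progressions]\label{thm:main}
For all $N\ge2$,
\[
  r_4(N)\;\gg\;\frac{N}{\log N}\cdot2^{-C\sqrt{\log_2N}}\qquad\text{with}\qquad
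  C=C\bigl(\log_2\tfrac95\bigr)<2.0154 .
\]
\end{theorem}

The implied constant is absolute, and the proof depends neither on cited results nor on a computer. Most of
the gain comes from the tower, which by itself gives $C=\sqrt{8h/3}<2.0559$. The rest comes from a free set made
of two arcs of total length $\frac59$. For comparison, the growth of the three-term towers considered
in~\cite[Proposition~7.7(c)]{ER} corresponds to a constant above $2.09$, whatever their parameters.

The building blocks of~\cite{EHPS,ER} can also serve as free sets. They carry a \emph{potential}
(Definition~\ref{def:potential}), and such a set of volume $c^e$ in dimension $e$ gives~\eqref{eq:behrend} with
the constant $2\sqrt{2\log_2(1/c)}$ \cite[Proposition~6.2]{ER}. So any further progress by that method carries
over to four terms, with a strictly smaller constant.

\begin{theorem}[Transfer from three terms]\label{thm:transfer}
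Let $R\subseteq[0,1)^e$ carry a potential, let $\vol R=c^e$ with $\frac12\le c<1$, and put
$C_3=2\sqrt{2\log_2(1/c)}$. Then
\[
  r_4(N)\;\ge\;N\cdot2^{-(C_4+o(1))\sqrt{\log_2N}}\qquad\text{with}\qquad
  C_4=C_3\sqrt{1-\frac{3\,C_3^2}{32\,h}} .
\]
\end{theorem}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Origin of the free set & Density per dimension & Constant for $r_3$ & Constant for $r_4$\\
\midrule
No free set & & & $2.0559$\\
The interval $[0,\frac12)$ & $1/2$ & $2.8285$ & $2.0530$\\
The planar sets of~\cite{EHPS} & $\sqrt{7/24}$ & $2.6666$ & $2.0298$\\
The tower of~\cite{ER} & $0.554993$ & $2.6069$ & $2.0160$\\
Two arcs (Lemma~\ref{lem:arcs}) & $5/9$ & & $2.0154$\\
\bottomrule
\end{tabular}
\caption{The constants, rounded up. The last column is new. The densities in the third and fourth rows are
approached by sets with potentials, by \cite[Proposition~2.2]{EHPS} and
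\cite[Theorem~1.1(a) and Corollary~6.5]{ER}.}
\label{tab:constants}
\end{table}

Let $W(4;r)$ be the least $N$ such that every colouring of $\{1,\dots,N\}$ with $r$ colours has a monochromatic
four-term progression.

\begin{corollary}[Many colours]\label{cor:vdw}
For all large $r$ we have $W(4;r)>r^{\,0.246\log_2r}$.
\end{corollary}

The same deduction from the bound of~\cite{ER} gives $0.147$ in place of $0.246$.

\subsection*{Organisation}
Section~\ref{sec:prelim} describes wrapped progressions and the quadratic form. Section~\ref{sec:step} proves the
induction step. Section~\ref{sec:tower} assembles the tower and passes to the integers. Section~\ref{sec:free}
constructs the free sets and proves the results above. Section~\ref{sec:upper} gives two limits of the method,
and Section~\ref{sec:concluding} lists open problems.

\section{Wrapped progressions and an integral form}\label{sec:prelim}

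\subsection*{Notation}
Let $\T=\R/\Z$ and $I=[-\frac12,\frac12)$. For $y\in\T^n$ we write $[y]$ for its representative in $I^n$. The
$j$-th coordinate of a vector $v$ is $v^{(j)}$, its Euclidean norm is $|v|$, and $\vol$ is Lebesgue measure.

A \emph{progression} in $\T^n$ is a quadruple $y_i=y_0+id$, $0\le i\le3$, where $d=0$ is allowed. A
\emph{progression} in a subset of $I^n$ is a quadruple $x_0,\dots,x_3$ of its points whose image in $\T^n$ is a
progression. Given a progression and a function $f$, we put
\begin{align*}
  D_2f&=f(x_0)-f(x_1)-f(x_2)+f(x_3),\\
  D_3f&=f(x_3)-3f(x_2)+3f(x_1)-f(x_0).
\end{align*}
If the four values of $f$ lie in a half-open interval of length $\eta$, then
\begin{equation}\label{eq:window}
  |D_2f|<2\eta\qquad\text{and}\qquad|D_3f|<4\eta .
\end{equation}

\subsection*{Wrapped progressions}

\begin{definition}\label{def:wrapped}
The \emph{carries} of a progression in $I^n$ are the integer vectors
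\[
  \sigma=x_0-2x_1+x_2,\qquad\tau=x_1-2x_2+x_3 ,
\]
and its \emph{defect} is $\Delta=\tau-\sigma=x_3-3x_2+3x_1-x_0$. The progression is \emph{straight in
coordinate $j$} if $\sigma^{(j)}=\tau^{(j)}=0$, and \emph{wrapped in coordinate $j$} otherwise. It is
\emph{straight} if it is straight in every coordinate, and \emph{wrapped} otherwise.
\end{definition}

Thus the straight progressions are the arithmetic progressions of $\R^n$ that lie in $I^n$. The defect alone
shows where a progression is wrapped.

\begin{lemma}\label{lem:defect}
The entries of $\sigma$ and $\tau$ lie in $\{-1,0,1\}$. If the progression is straight in coordinate $j$, then
$\Delta^{(j)}=0$. If it is wrapped in coordinate $j$, then $\Delta^{(j)}\in\{\pm1,\pm2\}$.
\end{lemma}

\begin{proof}
Each of the integer vectors $\sigma$, $\tau$ and $\sigma+\tau=(x_0-x_1)+(x_3-x_2)$ is a sum of two differences
of points of $I^n$. Its entries therefore lie in $(-2,2)$, hence in $\{-1,0,1\}$. In particular
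$|\Delta^{(j)}|\le2$. If $\Delta^{(j)}=0$, then $2\sigma^{(j)}=\sigma^{(j)}+\tau^{(j)}$ lies in $\{-1,0,1\}$, and
so $\sigma^{(j)}=\tau^{(j)}=0$. The converse is clear.
\end{proof}

\subsection*{The form}
Let $g_1,\dots,g_n\ge3$ be integers, and let $g$ be the largest of them. Let $G$ be the symmetric $n\times n$
matrix with diagonal $g_1,\dots,g_n$, with entries $1$ directly above and below the diagonal, and with all other
entries $0$. We put
\[
  B(v,w)=v^{\mathsf T}Gw,\qquad Q(v)=B(v,v),\qquad L=\{v\in\R^n:\ Gv\in\Z^n\}.
\]
Then $\Z^n\subseteq L$, and $B(z,v)$ is an integer whenever $z\in\Z^n$ and $v\in L$.

\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[(a)] We have $0\le Q(v)\le(g+2)|v|^2$ for all $v\in\R^n$, and $Q(v)\ge1/(g+2)$ for all non-zero $v\in L$.
\item[(b)] The group $L/\Z^n$ is cyclic, and its order $M$ satisfies $M\ge\prod_{j=1}^n(g_j-1)$.
\end{enumerate}
\end{lemma}

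\begin{proof}
(a) The off-diagonal part of $Q(v)$ has absolute value at most $2|v|^2$. So the eigenvalues of $G$ lie in
$[1,g+2]$, which gives the first claim. For non-zero $v\in L$ the vector $z=Gv$ is a non-zero integer vector, and
$Q(v)=z^{\mathsf T}G^{-1}z\ge|z|^2/(g+2)\ge1/(g+2)$.

(b) Multiplication by $G$ maps $L/\Z^n$ isomorphically onto $\Z^n/G\Z^n$, a group of order $M=\det G$. Let
$\mathbf e_1,\dots,\mathbf e_n$ be the standard basis and $\mathbf e_0=0$. For $j<n$, the $j$-th column of $G$
gives the relation $\mathbf e_{j+1}=-g_j\mathbf e_j-\mathbf e_{j-1}$ in this group. Hence $\mathbf e_1$ generates
it. The leading principal minors of $G$ satisfy $M_j=g_jM_{j-1}-M_{j-2}$, with $M_0=1$ and $M_{-1}=0$. By
induction $M_j\ge(g_j-1)M_{j-1}\ge M_{j-1}$, and the bound on $M=M_n$ follows.
\end{proof}

For $\alpha\in I^n$ we define the grid and the shifted form
\[
  \Gamma_\alpha=(\alpha+L)\cap I^n,\qquad Q_\alpha(x)=Q(x-\alpha).
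\]

\begin{lemma}\label{lem:third}
Let $x_0,\dots,x_3$ be a progression in $\Gamma_\alpha$, and let $J$ be the set of coordinates in which it is
wrapped.
\begin{enumerate}
\item[(a)] The number $D_3Q_\alpha$ is an integer, and $|D_3Q_\alpha|\le6\sum_{j\in J}(g_j+2)$.
\item[(b)] If $J=\emptyset$, then $d=x_1-x_0$ lies in $L$, and $D_2Q_\alpha=4Q(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors $v_i=x_i-\alpha$ lie in $L$, and their entries lie in $(-1,1)$.

(a) The four points $v_0-\sigma$, $v_1$, $v_2$, $v_3-\tau$ form an arithmetic progression in $\R^n$, so the third
difference of $Q$ along them vanishes. Subtracting it from $D_3Q_\alpha$ leaves
\begin{align*}
  D_3Q_\alpha&=\bigl(Q(v_3)-Q(v_3-\tau)\bigr)-\bigl(Q(v_0)-Q(v_0-\sigma)\bigr)\\
  &=B(\tau,\,2v_3-\tau)-B(\sigma,\,2v_0-\sigma).
\end{align*}
In both terms the first argument lies in $\Z^n$ and the second in $L$, so both are integers. By
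Lemma~\ref{lem:defect}, the first arguments have entries in $\{-1,0,1\}$ and are supported on $J$, and the entries
of the second arguments have absolute value at most $3$. The $j$-th row of $G$ has sum at most $g_j+2$. So each
term has absolute value at most $3\sum_{j\in J}(g_j+2)$.

(b) Here $v_i=v_0+id$, so $d\in L$ and $Q(v_i)=Q(v_0)+2iB(v_0,d)+i^2Q(d)$. In $D_2Q_\alpha$ the constant and the
linear terms cancel, and the coefficient of $Q(d)$ is $0-1-4+9=4$.
\end{proof}

\section{Detectors and the induction step}\label{sec:step}

We keep the matrix $G$ fixed and add a linear function to $Q_\alpha$. For \emph{weights}
$\theta_1,\dots,\theta_n\in\R$ let
\begin{equation}\label{eq:F}
  F_\alpha(x)=Q_\alpha(x)+\sum_{i=1}^n\theta_i\,x^{(i)} .
\end{equation}
This only moves the centre of the form. If a progression is straight in all coordinates above $j$, then
\begin{equation}\label{eq:D3F}
  D_3F_\alpha=D_3Q_\alpha+\sum_{i\le j}\theta_i\,\Delta^{(i)} ,
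\end{equation}
which does not involve $\theta_{j+1},\dots,\theta_n$. So the weights can be chosen one after the other. The
property to be inherited is the following.

\begin{definition}\label{def:detector}
Let $0\le j\le n$ and $\mu>0$. A sequence $(\theta_1,\dots,\theta_j)$ is a \emph{detector with margin $\mu$} if
the following holds for every $\alpha\in I^n$: every wrapped progression in $\Gamma_\alpha$ that is straight in
all coordinates above $j$ satisfies $|D_3F_\alpha|\ge\mu$.
\end{definition}

The empty sequence is a detector with any margin, since for $j=0$ there is no such progression. There are two
ways to add a floor. The first makes a new defect visible in the size of $D_3F_\alpha$, and the second makes it
visible in the denominator.

\begin{theorem}\label{thm:step}
Let $1\le j\le n$, and let $(\theta_1,\dots,\theta_{j-1})$ be a detector with margin $\mu$.
\begin{enumerate}
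\item[(a)] If
\[
  \theta_j\;\ge\;\mu+2\sum_{i<j}|\theta_i|+6\sum_{i\le j}(g_i+2),
\]
then $(\theta_1,\dots,\theta_j)$ is a detector with margin $\mu$.
\item[(b)] Let $m$ be a positive integer with $m\theta_i\in\Z$ for all $i<j$. If $\theta_j=1/(3m)$, then
$(\theta_1,\dots,\theta_j)$ is a detector with margin $\min(\mu,1/(3m))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a wrapped progression in $\Gamma_\alpha$ that is straight in all coordinates above $j$. If it is straight in
coordinate $j$ as well, then $|D_3F_\alpha|\ge\mu$ by hypothesis. So suppose that it is wrapped in coordinate
$j$. By Lemma~\ref{lem:defect} we have $\Delta^{(j)}\in\{\pm1,\pm2\}$, and $|\Delta^{(i)}|\le2$ for $i<j$.

(a) By~\eqref{eq:D3F} and the inequality in Lemma~\ref{lem:third}(a),
\[
  |D_3F_\alpha|\;\ge\;\theta_j-2\sum_{i<j}|\theta_i|-6\sum_{i\le j}(g_i+2)\;\ge\;\mu .
\]

(b) By Lemma~\ref{lem:third}(a) the number $D_3Q_\alpha$ is an integer. So~\eqref{eq:D3F} shows that
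$3m\,D_3F_\alpha$ is an integer congruent to $\Delta^{(j)}$ modulo~$3$. It is therefore not zero, and
$|D_3F_\alpha|\ge1/(3m)$.
\end{proof}

\begin{remark}\label{rem:step}
The two steps have different prices. Step~(a) keeps the margin, but the weights grow by a factor of about $3$ per
floor, and $g_j$ has to be smaller than $\theta_j$. Step~(b) puts no condition on $g_j$, but it divides the margin
by $3$. Neither step restricts the range of the new coordinate. Both use the fourth term: with three terms one
only has the second difference, and the contribution $2Q(d)$ of the straight coordinates is neither small nor an
integer.
\end{remark}

\section{The tower and the passage to the integers}\label{sec:tower}

\subsection*{The floors}

\begin{definition}\label{def:tower}
Let $s\ge1$ and $p\ge0$ be integers, and put $n=2s+p$ and $q=3^s$. The \emph{tower} is given by the following
diagonal entries and weights.
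\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llll@{}}
\toprule
Part of the tower & Coordinates & $g_j$ & $\theta_j$\\
\midrule
Lower floors & $1\le j\le s$ & $3^j+1$ & $13\,j\,3^j$\\
Upper floors & $s<j\le2s$ & $q+1$ & $3^{s-j}$\\
Free coordinates & $2s<j\le n$ & $q+1$ & $0$\\
\bottomrule
\end{tabular}
\end{center}
\end{definition}

\begin{proposition}\label{prop:tower}
The tower has the following properties.
\begin{enumerate}
\item[(a)] The sequence $(\theta_1,\dots,\theta_{2s})$ is a detector with margin $1/q$.
\item[(b)] For every $\alpha\in I^n$, the values of $F_\alpha$ on $I^n$ lie in an interval of length $12nq$.
\item[(c)] The order $M$ of $L/\Z^n$ satisfies $\log_3M\ge\frac32s^2+sp$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $1\le j\le s$. From $\sum_{i<j}i\,3^i=\frac14\bigl((2j-3)3^j+3\bigr)$ we get
\[
  \theta_j-2\sum_{i<j}\theta_i\;=\;13\cdot\tfrac32(3^j-1)\;=\;13\sum_{i\le j}3^i .
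\]
Since $6(g_i+2)=6(3^i+3)\le12\cdot3^i$, the condition of Theorem~\ref{thm:step}(a) holds with $\mu=1$. By
induction, $(\theta_1,\dots,\theta_s)$ is a detector with margin $1$, and its weights are integers. For
$j=s+1,\dots,2s$ in turn we apply Theorem~\ref{thm:step}(b) with $m=3^{j-s-1}$. It shows that
$(\theta_1,\dots,\theta_j)$ is a detector with margin $3^{s-j}$.

(b) We have $g+2=q+3\le2q$, so $0\le Q_\alpha\le2nq$ on $I^n$ by Lemma~\ref{lem:lattice}(a). The weights are
non-negative, and their sum is at most $13s\cdot\frac32q+\frac12\le20sq$. So the linear part of~\eqref{eq:F} lies
in $[-10sq,10sq]$. Finally $2nq+20sq\le12nq$, because $2s\le n$.

(c) Lemma~\ref{lem:lattice}(b) gives $\log_3M\ge\frac12s(s+1)+s(s+p)$.
\end{proof}

\subsection*{From the tower to the integers}
The detector does not cover the last $p$ coordinates. For them we use a set of the following kind.

\begin{definition}\label{def:free}
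A measurable set $X\subseteq\T^p$ is a \emph{free set} if, for every progression $y_0,\dots,y_3$ in $X$, the
progression $[2y_0],\dots,[2y_3]$ in $I^p$ is straight. For $p=0$ the one-point space is a free set of volume $1$.
\end{definition}

The factor $2$ allows a free set to contain points that differ by a vector in $(\frac12\Z)^p$, like the doubled
rows in~\cite{ER}. The averaging in the next proof is that of~\cite{GreenWolf}, except that the direction
$\omega$ is prescribed by the form and only the shift is random.

\begin{theorem}\label{thm:integers}
Let $s\ge1$ and $p\ge0$, let $X\subseteq\T^p$ be a free set, and let $N$ be a positive integer with
$\log_3N\le\frac32s^2+sp$. Then
\[
  r_4(N)\;\ge\;\frac{N\,\vol X}{49\,(2s+p)\,9^{s}} .
\]
\end{theorem}

\begin{proof}
We use the tower of Definition~\ref{def:tower}. By Lemma~\ref{lem:lattice}(b) there is a vector $\omega\in L$
that generates $L/\Z^n$, and by Proposition~\ref{prop:tower}(c) its order $M$ is at least $N$.

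\emph{The set.} For $a\in\T^n$ and $t\in\Z$ let $\varphi(t)=a+\frac t2\omega\in\T^n$. Let $A_0$ be the set of
those $t\in\{1,\dots,N\}$ for which the last $p$ coordinates of $\varphi(t)$ form a point of $X$. If $a$ is
uniformly random, then so is each $\varphi(t)$. We can therefore fix $a$ with $|A_0|\ge N\vol X$. Put
\[
  \alpha=[2a],\qquad\psi(t)=[2\varphi(t)] .
\]
Then $\psi(t)\equiv\alpha+t\omega$ modulo $\Z^n$, so $\psi(t)\in\Gamma_\alpha$. By
Proposition~\ref{prop:tower}(b), the values of $F_\alpha$ are covered by $48nq^2+1\le49nq^2$ half-open intervals
of length $\eta=1/(4q)$. Hence there is a set $A\subseteq A_0$ with
\[
  |A|\;\ge\;\frac{N\vol X}{49\,nq^2}
\]
such that all numbers $F_\alpha(\psi(t))$, $t\in A$, lie in one of these intervals. It remains to show that $A$
contains no four-term progression.

\emph{No wrapped progressions.} Suppose that $t,t+k,t+2k,t+3k\in A$ with $k>0$. Their images under $\varphi$ form
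a progression in $\T^n$, so the points $x_i=\psi(t+ik)$ form a progression in $\Gamma_\alpha$. It is straight in
the last $p$ coordinates, because $X$ is a free set. By~\eqref{eq:window} we have $|D_3F_\alpha|<4\eta=1/q$. So
by Proposition~\ref{prop:tower}(a) the progression is not wrapped.

\emph{No straight progressions.} Let $d=x_1-x_0$. As the progression is straight, the linear part of $F_\alpha$
does not contribute to $D_2F_\alpha$. Lemma~\ref{lem:third}(b) and~\eqref{eq:window} give $d\in L$ and
\[
  Q(d)=\tfrac14D_2F_\alpha<\frac\eta2=\frac1{8q}<\frac1{q+3}=\frac1{g+2} .
\]
By Lemma~\ref{lem:lattice}(a) this forces $d=0$. Since $d\equiv k\omega$ modulo $\Z^n$, the order $M$ of $\omega$
divides $k$. This contradicts $0<k<N\le M$.
\end{proof}

\subsection*{The choice of parameters}

\begin{corollary}\label{cor:constant}
\begin{enumerate}
\item[(a)] For $N\ge2$ we have $r_4(N)\gg N(\log N)^{-1/2}\,2^{-\sqrt{(8h/3)\log_2N}}$.
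\item[(b)] Let $0<\kappa\le\frac23h$, let $b\ge0$, and let $e$ be a positive integer. Suppose that for every
positive multiple $p$ of $e$ there is a free set in $\T^p$ of volume $\gg p^{-b}\,2^{-\kappa p}$. Then for
$N\ge2$
\[
  r_4(N)\;\gg\;N\,(\log N)^{-(b+1)/2}\,2^{-C(\kappa)\sqrt{\log_2N}} .
\]
The implied constant depends on $\kappa$, $b$, $e$ and the implied constant in the hypothesis.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Apply Theorem~\ref{thm:integers} with $p=0$ and $s=\bigl\lceil(\frac23\log_3N)^{1/2}\bigr\rceil$. Then
$\log_2(9^s)=2hs\le\sqrt{(8h/3)\log_2N}+2h$.

(b) Put $\rho=2h/\kappa-3\ge0$ and
\[
  s_0=\sqrt{\frac{\log_3N}{\frac32+\rho}} .
\]
Let $s=\lceil s_0\rceil$, and let $p$ be the least positive multiple of $e$ with $p\ge\rho s_0$. Then
$\frac32s^2+sp\ge\log_3N$, and $s$ and $p$ are $O(\sqrt{\log N})$. Theorem~\ref{thm:integers} gives
\[
  r_4(N)\;\gg\;N\,(\log N)^{-(b+1)/2}\,2^{-(2h+\kappa\rho)s_0} .
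\]
We have $2h+\kappa\rho=4h-3\kappa$ and $\frac32+\rho=(4h-3\kappa)/(2\kappa)$. Since $\log_3N=(\log_2N)/h$, it
follows that
\[
  (2h+\kappa\rho)^2s_0^2\;=\;\frac{2\kappa\,(4h-3\kappa)}h\,\log_2N\;=\;C(\kappa)^2\log_2N .\qedhere
\]
\end{proof}

\section{Free sets from two arcs and from potentials}\label{sec:free}

Both constructions in this section take a power of a set in a fixed dimension and fix the sum of a suitable
function over the factors. This is the device of Salem and Spencer~\cite{SalemSpencer} and of the lifting
principle in~\cite{EPS,ER}. Related linear certificates appear in~\cite{CFTZ,EKL,HametnerSolymosi}.

\subsection*{Two arcs}
Let $U$ and $V$ be the open arcs of $\T$ given by
\[
  U=(-\tfrac16,\tfrac16),\qquad V=\tfrac12+(-\tfrac19,\tfrac19),
\]
and let $\chi$ be the indicator function of $V$. The set $S=U\cup V$ has measure $\frac13+\frac29=\frac59$. It
resembles a doubled row of~\cite{ER}, but the two copies have different lengths, and $\chi$ plays the part of a
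removal order in which $V$ is removed first.

\begin{lemma}\label{lem:arcs}
Every progression $y_0,\dots,y_3$ in $S$ satisfies $D_2\chi\ge0$. If $D_2\chi=0$, then $[2y_0],\dots,[2y_3]$ is
straight.
\end{lemma}

\begin{proof}
Write $\chi_i=\chi(y_i)$ and $y_i\equiv u_i+\frac12\chi_i\pmod1$, where $|u_i|<\frac16$ if $y_i\in U$ and
$|u_i|<\frac19$ if $y_i\in V$. Then $[2y_i]=2u_i$. We make two observations.

(i) \emph{If two consecutive terms lie in $V$, then all terms do.} Let $y_i,y_{i+1}\in V$. A term next to this pair
is congruent to $\frac12+2u_{i+1}-u_i$ or to $\frac12+2u_i-u_{i+1}$. Its distance from $\frac12$ is less than
$\frac13$, so it does not lie in $U$. Hence it lies in $V$, and we can repeat the argument.

(ii) \emph{If $y_0,y_2,y_3\in U$, then $y_1\in U$.} Every progression satisfies $y_0-3y_2+2y_3=0$ in $\T$. So
$u_0-3u_2+2u_3$ is an integer. Its absolute value is less than $1$, so it is $0$. Therefore
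$y_1\equiv2u_2-u_3=\frac23u_0+\frac13u_3$, which lies in $U$.

We now consider the two middle terms. If $\chi_1=\chi_2=0$, then $D_2\chi=\chi_0+\chi_3\ge0$, with equality only
if all $\chi_i$ vanish. If $\chi_1=\chi_2=1$, then all $\chi_i$ equal $1$ by~(i), and $D_2\chi=0$. If $\chi_1=1$
and $\chi_2=0$, then $\chi_0=0$ by~(i), hence $\chi_3=1$ by~(ii), and again $D_2\chi=0$. The last case follows by
reversing the progression.

So $D_2\chi\ge0$ in all cases, and equality implies $\chi_0=\chi_2$ and $\chi_1=\chi_3$. Then the halves cancel
modulo~$1$ in $y_0-2y_1+y_2$ and in $y_1-2y_2+y_3$. Hence $u_0-2u_1+u_2$ and $u_1-2u_2+u_3$ are integers. Their
absolute values are less than $\frac23$, so both vanish, and the numbers $2u_i$ form an arithmetic progression in
$\R$.
\end{proof}

\begin{proposition}\label{prop:arcs}
For every $p\ge1$ there is a free set in $\T^p$ of volume at least $(\frac59)^p/(p+1)$.
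\end{proposition}

\begin{proof}
Divide $S^p$ into $p+1$ parts according to the number of coordinates in $V$, and let $X$ be a part of largest
volume. For a progression in $X$, the values of $D_2\chi$ in the $p$ coordinates add up to $0$. By
Lemma~\ref{lem:arcs} they are non-negative, so all of them vanish. The second part of the lemma now applies in
every coordinate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:arcs} we may apply Corollary~\ref{cor:constant}(b) with $e=b=1$ and
$\kappa=\log_2\frac95=0.847996\ldots$. We have $\frac23h=1.0566\ldots>\kappa$, and
\[
  C(\kappa)^2=8\kappa-6\kappa^2/h=4.06177\ldots<2.0154^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vdw}]
We use the standard covering by random translates. Let $N=\lfloor r^{\,0.246\log_2r}\rfloor$, and let
$A\subseteq\{1,\dots,N\}$ be a set of size $r_4(N)=\delta N$ without four-term progressions. Choose $r$ translates
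$A+t$ independently, with $t$ uniform in $\{1-N,\dots,N-1\}$. Each of them contains a given element of
$\{1,\dots,N\}$ with probability at least $\delta/2$. So they fail to cover $\{1,\dots,N\}$ with probability at
most $N\exp(-r\delta/2)$. The constant $C$ of Theorem~\ref{thm:main} satisfies $0.246\,C^2<1$, and hence
\[
  \delta^{-1}\log N\;\ll\;(\log r)^4\,r^{\,C\sqrt{0.246}}\;=\;o(r).
\]
For large $r$ a covering therefore exists. Colour each number by the first translate that contains it. No colour
class contains a four-term progression, so $W(4;r)\ge N+1$.
\end{proof}

\subsection*{Sets with a potential}
The following definition is taken from \cite[Proposition~2.2]{EHPS} and \cite[Definition~6.1]{ER}.

\begin{definition}\label{def:potential}
A measurable set $R\subseteq[0,1)^e$ \emph{carries a potential} if there is a bounded measurable function
$f\colon R\to[0,\infty)$ with $f(x)+f(z)-2f(y)\ge|x-z|^2$ for all $x,y,z\in R$ with $x+z\equiv2y\pmod1$.
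\end{definition}

\begin{proposition}\label{prop:potential}
Let $R\subseteq[0,1)^e$ have volume $v>0$ and carry a potential. For every $k\ge1$ there is a free set in
$\T^{ke}$ of volume $\gg_Rk^{-3}v^k$.
\end{proposition}

\begin{proof}
Let $f\le K$ be a potential, and put $\delta=v/(4ek)$. Let $R'$ be the set of points $y\in R$ for which all entries
of $[2y]$ have absolute value at most $\frac12-\delta$. Doubling preserves measure on $\T$, so
$\vol R'\ge v-2e\delta=v(1-\frac1{2k})$, and $(R')^k$ has volume at least $\frac12v^k$.

For a point $y$ of $(R')^k$ let $\Sigma(y)\in[0,kK]$ be the sum of the values of $f$ on its $k$ factors. The range
of $\Sigma$ is covered by at most $2kK/\delta^2+1\ll_Rk^3$ half-open intervals of length $\delta^2/2$. Let $X$ be
a preimage of largest volume of one of these intervals, regarded as a subset of $\T^{ke}$. Then
$\vol X\gg_Rk^{-3}v^k$.

Let $y_0,\dots,y_3$ be a progression in $X$, with representatives in $[0,1)^{ke}$, and put $z=y_2-y_0$. Adding the
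inequalities for the $k$ factors gives
\[
  |z|^2\;\le\;\Sigma(y_0)+\Sigma(y_2)-2\Sigma(y_1)\;<\;\delta^2 .
\]
The vector $z$ is congruent to twice the common difference, so $[2y_{i+1}]\equiv[2y_i]+z\pmod1$ for $i=0,1,2$. By
the definition of $R'$ the right-hand side lies in $I^{ke}$, so the congruence is an equality. Hence
$[2y_0],\dots,[2y_3]$ is straight, and $X$ is a free set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\kappa=\log_2(1/c)$, so that $0<\kappa\le1<\frac23h$. By Proposition~\ref{prop:potential} the hypothesis of
Corollary~\ref{cor:constant}(b) holds with $b=3$. Since $C_3^2=8\kappa$, we have
$C(\kappa)^2=C_3^2\bigl(1-3C_3^2/(32h)\bigr)=C_4^2$.
\end{proof}

\section{Upper bounds for the method}\label{sec:upper}

The two statements of this section concern our construction and give no upper bound for $r_4(N)$.

On the upper floors, all that we use about $D_3Q_\alpha$ is that it is an integer. The weights then have to keep
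$\sum_i\theta_i\Delta^{(i)}$ away from the integers for every non-zero defect. All vectors with entries in
$\{0,\pm1,\pm2\}$ occur as defects of progressions in $I^k$. Indeed, the progressions
$(\frac13,-\frac13,0,\frac13)$ and $(\frac14,-\frac14,\frac14,-\frac14)$ have defects $-1$ and $-2$, and reversal
changes the sign. So the next proposition shows that other weights cannot avoid the factor $3$ per floor.

\begin{proposition}\label{prop:three}
Let $k\ge1$ and $\theta_1,\dots,\theta_k\in\R$. There is a non-zero vector $\Delta\in\{0,\pm1,\pm2\}^k$ such that
$\sum_i\theta_i\Delta^{(i)}$ is within $3^{-k}$ of an integer.
\end{proposition}

\begin{proof}
Among the $3^k$ points $\sum_i\theta_iz^{(i)}$ of $\T$, where $z\in\{0,1,2\}^k$, two are at distance at most
$3^{-k}$. Let $\Delta$ be the difference of the two vectors $z$.
\end{proof}

For free sets we use the theorem of Ellenberg and Gijswijt~\cite{EG} that a subset of $\mathbb F_3^p$ which
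contains no line has $O(2.756^p)$ elements.

\begin{proposition}\label{prop:freebound}
Every free set $X\subseteq\T^p$ has volume $O\bigl((2.756/3)^p\bigr)$. In particular,
Corollary~\ref{cor:constant} cannot give a constant below $0.96$.
\end{proposition}

\begin{proof}
Let $H\cong\mathbb F_3^p$ be the subgroup of those $d\in\T^p$ with $3d=0$. Suppose that $y,y+d,y+2d\in X$ with
$d\in H$. Then $(y,y+d,y+2d,y)$ is a progression in $X$, so the representatives of its doubles form a straight
progression. The first and the last of them are equal, so this progression is constant. Hence $2d=0$, and $d=0$.
Thus $X$ meets every coset of $H$ in a set without lines, and averaging over the cosets gives the bound on the
volume. It follows that $\kappa\ge\log_2(3/2.756)>0.1223$ in Corollary~\ref{cor:constant}(b), and
$C(0.1223)>0.96$.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection*{Open problems}
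\begin{enumerate}
\item \emph{Three and four terms.} Is $r_3(N)=o(r_4(N))$? By Theorem~\ref{thm:main} this would follow from
an upper bound $r_3(N)\le N\cdot2^{-2.02\sqrt{\log_2N}}$ for large $N$. Is
$r_4(N)\ge N\cdot2^{-o(\sqrt{\log N})}$?
\item \emph{Free sets.} What is the largest density per dimension of free sets in high dimensions? It lies
between $\frac59$ and $0.919$, and the value $0.57$ would give $C<2$. Our free sets come from a one-dimensional
set. Can the cuts and windows of~\cite{ER} be combined with the two unequal arcs?
\item \emph{The lower floors.} These contribute only $\frac12s^2$ to $\log_3M$ in the leading term, against $s^2$
for the upper floors, because their diagonal entries have to grow with the weights. Is there a detector with the
same margin and weights of the same order in which all $2s$ diagonal entries are about $q$?
\item \emph{Non-linear detectors.} Proposition~\ref{prop:three} concerns linear functions. Can a non-linear
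function detect all wrapped progressions with a loss smaller than $3$ per coordinate?
\end{enumerate}

\subsection*{Computations}
The only numerical work in this paper is the evaluation of~\eqref{eq:Ckappa} and of the other closed formulas for
the constants.

\end{document}
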